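\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent\textbf{Proof. }}
\newcommand{\fim}{\hfill$\blacksquare$\medskip}

\title{On sharp well-posedness and growth of Sobolev norms for the periodic Schr\"odinger-Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the periodic Schr\"odinger-Boussinesq system is well-posed in $H^k\times H^s\times H^{s-1}$ exactly when $k=s\ge0$, and that uniqueness is then unconditional. The known exponential bound is replaced by a polynomial one when $s=0$ or the coupling constants have the same sign. For opposite signs and $0<s<1$, we construct solutions whose $H^s$ norm grows exponentially along a sequence of times.
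\end{abstract}

\section{Introduction}

This paper deals with the Schr\"odinger-Boussinesq system
\begin{equation}\label{SB}
\left\{\begin{array}{l}
iu_t+u_{xx}=\alpha vu,\\
v_{tt}-v_{xx}+v_{xxxx}=\beta(|u|^2)_{xx},
\end{array}\right.
\end{equation}
where $\alpha,\beta\in\R\setminus\{0\}$, the unknowns are $L$-periodic in $x$, and
\begin{equation}\label{data}
u(0)=u_0,\qquad v(0)=v_0,\qquad v_t(0)=(v_1)_x.
\end{equation}
The complex function $u$ describes a short wave and the real function $v$ a longer one. The system arises for Langmuir waves in a plasma \cite{M} and for diatomic lattices \cite{YS}.

On the line, well-posedness in $L^2$ was proved by Linares and Navas \cite{LN}. Farah \cite{F} reached negative indices and allowed different regularities for $u$ and $v$. In the periodic case, Farah and Pastor \cite{FP} proved global well-posedness in $H^s\times H^s\times H^{s-1}$ for $s\ge0$, with uniqueness in Bourgain spaces. Adapting the scheme of Colliander, Holmer and Tzirakis \cite{CHT}, they obtained an exponential bound for the growth of $v$. They also showed that their bilinear estimates fail for all other pairs of indices. We know of no later improvement of these results.

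Two questions remain. First, the failure of a bilinear estimate does not imply ill-posedness, and the periodic good Boussinesq equation itself is well-posed down to $H^{-1/2}$ (Kishimoto \cite{K}). Second, it is not clear whether exponential growth really occurs. We address both.

\begin{defi}
We set $\cH^{k,s}=H^k\times H^s\times H^{s-1}$ and $\cH^s=\cH^{s,s}$. All spaces are periodic and are built on the normalized measure $dx/L$. We take $v_1$ with mean zero, and write $U=(u,v,\partial_x^{-1}v_t)$ and $U_0=(u_0,v_0,v_1)$.
\end{defi}

Each constant $(a,0,0)$, $a\in\C$, is a stationary solution, which we call a plane wave. Our first result determines the range of well-posedness.

\begin{theo}\label{T1}
\begin{enumerate}
\item[(i)] For each $U_0\in\cH^0$ and $T>0$, problem \eqref{SB}--\eqref{data} has only one distributional solution in $L^\infty([0,T];\cH^0)$.
\item[(ii)] Suppose that $k\ne s$ or $k=s<0$, and let $a\neq0$, $T>0$. There are smooth data converging to $(a,0,0)$ in $\cH^{k,s}$ whose solutions do not converge to $(a,0,0)$ in $C([0,T];\cH^{k,s})$. If $\max\{k,s\}\ne0$, the norms of these solutions can be made to tend to infinity.
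\end{enumerate}
\end{theo}

The long time behavior depends on the sign of $\alpha\beta$.

\begin{theo}\label{T2}
Let $s\ge0$ and $\|U_0\|_{\cH^s}\le R$. With $C=C(\alpha,\beta,L,s,R)$, the following bounds hold for all $t\in\R$.
\begin{enumerate}
\item[(i)] $\|U(t)\|_{\cH^0}\le C\la t\ra^{7/6}$.
\item[(ii)] If $\alpha\beta>0$, then $\|U(t)\|_{\cH^s}\le C\la t\ra^{7/6+7s}$. If moreover $s\ge1$, then $\|U(t)\|_{\cH^s}\le C\la t\ra^{(s-1)/2}$.
\item[(iii)] If $\alpha\beta<0$, then $\|U(t)\|_{\cH^s}\le C\la t\ra^{7/6+7s}e^{\Lambda|t|}$, where $\Lambda=\sqrt{|\alpha\beta|/2}\,\|u_0\|_{L^2}$.
\end{enumerate}
\end{theo}

Our main result shows that the exponential factor in (iii) cannot be removed.

\begin{theo}\label{T3}
Let $\alpha\beta<0$ and $8|\alpha\beta||a|^2>1$, and put $\lambda=\sqrt{|\alpha\beta||a|^2/2-1/16}$.
\begin{enumerate}
\item[(i)] Let $0<s<1$ and $\gamma<\lambda$. Every neighborhood of $(a,0,0)$ in $\cH^s$ contains a datum whose solution satisfies
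\[
\limsup_{t\to+\infty}e^{-\gamma t}\min\{\|u(t)\|_{H^s},\|v(t)\|_{H^s}\}=\infty,\qquad
\liminf_{t\to+\infty}\|U(t)\|_{\cH^s}<\infty.
\]
\item[(ii)] For all $s,t,\delta>0$ there is a smooth datum within $\delta$ of $(a,0,0)$ in $\cH^s$ such that $\|v(t)\|_{H^s}\ge c\,\delta e^{\lambda t}$. Here $c=c(\alpha,\beta)>0$.
\end{enumerate}
\end{theo}

Hence, for $0<s<1$, all solutions are polynomially bounded in $\cH^s$ if and only if $\alpha\beta>0$. For a plane wave $\lambda=\sqrt{\Lambda^2-1/16}$, so the rate $\Lambda$ is asymptotically optimal for large mass. We do not claim that the polynomial exponents are optimal. For $s\ge1$ we do not obtain a single unbounded orbit, only part (ii), which excludes subexponential bounds that are uniform on bounded sets.

The obstruction to well-posedness and the growth have a common source: the mean of $u$ couples the $N$th modes of $u$ and $v$ resonantly, for every $N$. When $\alpha\beta<0$, this three-wave interaction has an explicit orbit which leaves the circle of plane waves, excites the frequency $N$, and returns. We show that such an excursion can be inserted into a solution converging to a plane wave, at a small cost in $\cH^s$, without destroying the convergence. This requires a transversality property of the low frequencies, which we prove for all but countably many values of the mass.

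Unbounded Sobolev orbits on compact domains are known, among other models, for the cubic Szeg\H{o} equation (G\'erard and Grellier \cite{GG}), for a perturbation of it, with exponential growth (Xu \cite{X}), and for truncated cubic Schr\"odinger equations (Hani \cite{H}). Recent preprints of Chen \cite{C1,C2} treat the half-wave equation and the cubic Schr\"odinger equation on $\mathbb T^2$.

Several of our tools are borrowed. The Baire argument which turns repeated instability into an unbounded orbit is Hani's \cite{H}, and the insertion of an excursion is modeled on the inclination lemma of hyperbolic dynamics. Normal forms were used for unconditional uniqueness in \cite{BIT,KO}. Growth bounds were derived from smoothing in \cite{B2,ET} and from modified energies in \cite{CKSTT,S}. Ill-posedness through a three-wave ODE was proved for another periodic quadratic system by Hirayama, Kinoshita and Okamoto \cite{HKO}.

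The paper is organized as follows. Section 2 fixes the notation. Section 3 contains the bilinear estimates and the proof of uniqueness. In Section 4 we prove Theorems \ref{T1}(ii) and \ref{T3}(ii), and in Section 5 we prove Theorem \ref{T2}. The growing solutions are constructed in Section 6.

\section{Notations and Preliminaries}

We write $\la n\ra=(1+n^2)^{1/2}$ and $\la f,g\ra=\int f\bar g$. Besides the Sobolev norms we use
\[
[f]_s=\sup_n\,\la n\ra^s|\hat f(n)|.
\]
The operator $P$ removes the mean, $J=\partial_x^{-1}P$ takes values in mean-zero functions, and $P_{>N}$ projects onto $|n|>N$. We put $\cL=i\partial_t+\partial_x^2$. We take $L=2\pi$. For another period, the frequencies run over $(2\pi/L)\Z$ and only the implicit constants change. By time reversal it suffices to consider $t\ge0$.

We use the following part of \cite[Theorems 1.2 and 1.5]{FP}.

\begin{theo}[Farah and Pastor]\label{FPthm}
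Let $s\ge0$. For each $U_0\in\cH^s$ there is a solution $U\in C(\R;\cH^s)$, and $U_0\mapsto U$ is continuous into $C([-T,T];\cH^s)$ for every $T$. The norm $\|u(t)\|_{L^2}$ is conserved, and $\|U(t)\|_{\cH^0}$ is bounded when $t$ and $\|U_0\|_{\cH^0}$ are bounded.
\end{theo}

The mean of $v$ is constant. After multiplying $u$ by a time-dependent phase, we may assume that it is zero. Replacing $(u,v)$ by $(\sqrt{|\alpha\beta|/2}\,u,\alpha v/2)$, we may also assume that
\[
\alpha=2,\qquad\beta=\pm1.
\]
Define
\[
\omega(n)=\sqrt{n^2+n^4},\qquad\rho(n)=\omega(n)-n^2,\qquad\mu(n)=|n|/\la n\ra.
\]
Then $\rho(n)=\frac12+O(n^{-2})$ and $\mu(n)=1+O(n^{-2})$. In particular $\mu(D)$ is bounded on $L^1$. The mean-zero function $w=v+i\omega(D)^{-1}v_t$ satisfies $v=\mathrm{Re}\,w$, and \eqref{SB} becomes
\begin{equation}\label{sys}
\cL u=F:=(w+\bar w)u,\qquad \cL w=G:=\rho(D)w+\beta\mu(D)|u|^2.
\end{equation}
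The norm of $U$ in $\cH^{k,s}$ is equivalent to that of $z=(u,w)$ in $H^k\times H^s$.

We recall a short time form of the $L^4$ estimate of \cite{B1}.

\begin{lemm}
If $I$ is an interval with $|I|\le1$ and $t_0\in I$, then
\begin{equation}\label{str}
\|f\|_{L^4(I\times[0,L])}\lesssim|I|^{1/8}\big(\|f(t_0)\|_{L^2}+\|\cL f\|_{L^1(I;L^2)}\big).
\end{equation}
\end{lemm}
\pf By Duhamel's formula we may take $f=e^{it\partial_x^2}\phi$. The $k$th Fourier coefficient of $|f|^2$ has modulus
\[
\Big|\sum_n\hat\phi(n+k)\overline{\hat\phi(n)}e^{-2inkt}\Big|\le\|\phi\|_{L^2}^2.
\]
We use this bound for $|k|\le|I|^{-1/2}$. For the other $k$, Parseval's identity in $t$ bounds the integral of its square over $I$ by $(|I|+\pi/|k|)\sum_n|\hat\phi(n+k)\hat\phi(n)|^2$. Summing in $k$ gives $\|f\|_{L^4}^4\lesssim|I|^{1/2}\|\phi\|_{L^2}^4$. \fim

\section{Bilinear estimates}

Set
\[
B_1(f,g)=\tfrac12\,Jf\,Jg,\qquad B_2(f,g)=\tfrac12\,J\big(f\,\overline{Jg}\big).
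\]
The Leibniz rule gives
\begin{equation}\label{leib}
\begin{split}
\cL B_1(f,g)&=B_1(\cL f,g)+B_1(f,\cL g)+Pf\,Pg,\\
\cL B_2(f,g)&=B_2(\cL f,g)-B_2(f,\cL g)+P\big(f\,\overline{Pg}\big).
\end{split}
\end{equation}

\begin{lemm}\label{bil}
For $s\ge0$ and $j=1,2$,
\begin{align*}
\|B_j(f,g)\|_{H^{s+1}}&\lesssim\|f\|_{H^s}\|g\|_{L^2}+\|f\|_{L^2}\|g\|_{H^s},\\
[B_j(f,g)]_{s+1}+[B_j(g,f)]_{s+1}&\lesssim[f]_s\|g\|_{L^2}+[f]_0\|g\|_{H^s}.
\end{align*}
If $f$ and $g$ have frequencies in $N\Z$, then $\|B_j(f,g)\|_{L^\infty}\lesssim N^{-2}\|f\|_{L^1}\|Pg\|_{L^1}$.
\end{lemm}
\pf With the sign $+$ for $j=1$ and $-$ for $j=2$, we have
\[
\la n\ra\big|\widehat{B_j(f,g)}(n)\big|\lesssim\sum_{n_1+n_2=n}\big(\la n_1\ra^{-1}+\la n_2\ra^{-1}\big)|\hat f(n_1)||\hat g(\pm n_2)|.
\]
Now use $\la n\ra^s\lesssim\la n_1\ra^s+\la n_2\ra^s$ and $\la\cdot\ra^{-1}\in\ell^2$. The first two estimates follow from the Young and Cauchy-Schwarz inequalities. For the last one, apply twice the bound $\|Jf\|_{L^\infty}\lesssim N^{-1}\|Pf\|_{L^1}$, valid for functions of period $2\pi/N$. \fim

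\begin{lemm}\label{NF}
Let $z=(u,w)\in L^\infty_tL^2_x$ solve \eqref{sys}. Put $a(t)=\hat u(t,0)$ and $K=1+\|z(t)\|_{L^2}$. Then
\begin{equation}\label{nf}
\cL(z-\mathbf B)=\big(aw+\la u,w\ra,\ \rho(D)w+\beta\bar a\mu(D)u\big)+\mathbf R,
\end{equation}
where, for $s\ge0$,
\begin{equation}\label{BR}
\|\mathbf B\|_{H^{s+1}}\lesssim K\|z\|_{H^s},\qquad[\mathbf R]_{s+1}\lesssim K^2\|z\|_{H^s}.
\end{equation}
If $z$ has frequencies in $N\Z$, then also
\begin{equation}\label{BRN}
\|\mathbf B\|_{L^2}+\|\mathbf R\|_{L^2}\lesssim N^{-2}K^2\|(Pu,w)\|_{L^2}.
\end{equation}
\end{lemm}
\pf We have
\[
F=aw+\la u,w\ra+Pu\,Pw+P(u\overline{Pw}),\qquad P|u|^2=\bar aPu+P(u\overline{Pu}).
\]
By \eqref{leib}, identity \eqref{nf} holds with
\begin{align*}
\mathbf B&=\big(B_1(u,w)+B_2(u,w),\ \beta\mu(D)B_2(u,u)\big),\\
\mathbf R&=\big(B_2(u,G)-B_1(u,G)-B_1(F,w)-B_2(F,w),\ \beta\mu(D)(B_2(u,F)-B_2(F,u))\big).
\end{align*}
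By Cauchy-Schwarz, $[F]_\sigma+[G]_\sigma\lesssim K\|z\|_{H^\sigma}$ for $\sigma\ge0$. So \eqref{BR} follows from Lemma \ref{bil}. To justify the computation, apply \eqref{leib} to frequency truncations of $u$ and $w$, whose coefficients are Lipschitz in $t$. One passes to the limit by dominated convergence, since the series in the proof of Lemma \ref{bil} converge absolutely.

For \eqref{BRN}, use the last estimate of Lemma \ref{bil} and the bound $\|F\|_{L^1}+\|G\|_{L^1}\lesssim K\|(Pu,w)\|_{L^2}$. \fim

\noindent\textbf{Proof of Theorem \ref{T1}(i).} Let $z\in L^\infty_tL^2_x$ be a solution. By Lemma \ref{NF}, $\cL(z-\mathbf B)\in L^\infty_tL^2_x$ and $\mathbf B\in L^\infty_tH^1_x$. Hence $z\in L^4_{t,x}$ by \eqref{str}. If two solutions $z,z'$ agree at a point of $I$, then \eqref{str} and H\"older's inequality give, with norms over $I\times[0,L]$,
\[
\|z-z'\|_{L^4}\lesssim|I|^{5/8}(1+\|z\|_{L^4}+\|z'\|_{L^4})\|z-z'\|_{L^4}.
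\]
Thus $z=z'$ on short intervals, and therefore on $[0,T]$. \fim

\section{Counterexamples to well-posedness}

At high frequency, the first term on the right of \eqref{nf} leads to the three-wave system
\begin{equation}\label{ode}
i\dot A=X\bar Y,\qquad i\frac d{dt}\binom XY=M(A)\binom XY,\qquad M(A)=\begin{pmatrix}0&A\\ \beta\bar A&1/2\end{pmatrix}.
\end{equation}
Its solutions are global, because $|A|^2+|X|^2$ is conserved.

\begin{lemm}\label{approx}
Let $(A,X,Y)$ solve \eqref{ode} with data $(a_0,b_0,c_0)$ of size at most $R$. Let $z$ solve \eqref{sys} with data $(a_0+b_0e^{iNx},c_0e^{iNx})$. For $0\le t\le T$ and $N\ge N_0(R,T)$,
\[
|\hat u(t,0)-A|\lesssim N^{-2},\qquad\big\|(Pu,w)-(X,Y)e^{i(Nx-N^2t)}\big\|_{L^2}\lesssim N^{-2}(|b_0|+|c_0|),
\]
with constants depending on $R$ and $T$.
\end{lemm}
\pf By uniqueness $z$ has frequencies in $N\Z$, and by Theorem \ref{FPthm} it is bounded in $L^2$. Put $\zeta=(\zeta_1,\zeta_2)=e^{-it\partial_x^2}(Pu,w)$. From \eqref{nf}, \eqref{BRN} and the expansions of $\rho$ and $\mu$,
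\[
a(t)=a_0-i\int_0^t\la\zeta_1,\zeta_2\ra\,dt'+r_1,\qquad\zeta(t)=\zeta(0)-i\int_0^tM(a)\zeta\,dt'+r_2,
\]
where $|r_1|+\|r_2\|_{L^2}\lesssim N^{-2}\sup_{[0,t]}\|\zeta\|_{L^2}$. Let $\varepsilon=|b_0|+|c_0|$, which we may assume positive. Gronwall's inequality gives $\|\zeta\|_{L^2}+|(X,Y)|\lesssim\varepsilon$. Then
\[
d=|a-A|+\varepsilon^{-1}\|\zeta-(X,Y)e^{iNx}\|_{L^2}
\]
satisfies $d(t)\lesssim N^{-2}+\int_0^td$, and the lemma follows. \fim

If $a_0=a$ and $(b_0,c_0)=\varepsilon\mathbf e$, then
\begin{equation}\label{lin}
\varepsilon^{-1}(X,Y)(t)\to e^{-itM(a)}\mathbf e\qquad\text{as }\varepsilon\to0.
\end{equation}

\noindent\textbf{Proof of Theorem \ref{T1}(ii).} We apply Lemma \ref{approx} with $a_0=a$ and let $N\to\infty$. In each case the data converge to $(a,0)$ in $H^k\times H^s$.

\emph{Case $k\ne s$, $\max\{k,s\}>0$.} If $k>s$, choose $\max\{s,0\}<r<k$ and $(b_0,c_0)=(0,N^{-r})$. The first component of $e^{-itM(a)}(0,1)$ is $-iat+O(t^2)$. So for a small fixed $t>0$, \eqref{lin} gives $\|u(t)\|_{H^k}\gtrsim N^{k-r}\to\infty$. If $s>k$, choose $\max\{k,0\}<r<s$ and $(b_0,c_0)=(N^{-r},0)$. In the same way $\|w(t)\|_{H^s}\to\infty$.

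\emph{Case $k\neq s$, $\max\{k,s\}=0$.} If $k=0$, take $(b_0,c_0)=(0,1)$. Then $\|Pu(t)\|_{L^2}\to|X(t)|$, which is positive for small $t>0$ since $\dot X(0)=-ia$. If $s=0$, take $(b_0,c_0)=(1,0)$ and use $Y$.

\emph{Case $k,s<0$.} Take $b_0=c_0=R$. As $R\to\infty$, the function $R^{-1}(A,X,Y)(t/R)$ converges to the solution with data $(0,1,1)$ of \eqref{ode} with the entry $1/2$ removed. The first component of that solution has derivative $-i$ at $t=0$. Hence $\sup_{[0,T]}|A|\gtrsim R$ for large $R$. It remains to let $R\to\infty$, taking $N=N(R)$ large enough. \fim

\noindent\textbf{Proof of Theorem \ref{T3}(ii).} Here $\beta=-1$, and $M(a)$ has eigenvalues $\frac14\pm i\lambda$. Let $\mathbf e$ be a unit eigenvector for $\frac14+i\lambda$. Its two components have the same modulus. Take $(b_0,c_0)=\delta\la N\ra^{-s}\mathbf e$. By Lemma \ref{approx} and \eqref{lin}, $\la N\ra^s|\hat v(t,N)|\to2^{-3/2}\delta e^{\lambda t}$. \fim

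\section{Global bounds}

In this section the constants may depend on $R$.\medskip

\noindent\textbf{Proof of Theorem \ref{T2}.}\medskip

\underline{\emph{Case $s=0$.}} Let $I=[t_0,t_0+1]$ and $W=\|w\|_{L^4(I\times[0,L])}$. We saw in Section 3 that $z\in L^4_{t,x}$. Given $0<\delta\le1$, split $I$ into $O(\delta^{-1})$ intervals $I_j$ such that $|I_j|\le\delta$ and $\|w\|_{L^4(I_j)}\le\delta^{1/4}W$. By \eqref{str} and the conservation of mass,
\[
\|u\|_{L^4(I_j)}\lesssim\delta^{1/8}+\delta^{7/8}W\|u\|_{L^4(I_j)}.
\]
Choose $\delta=c(1+W)^{-8/7}$ with $c$ small. Absorbing the last term and summing fourth powers, we get
\[
\|u\|_{L^4(I)}\lesssim\delta^{-1/8}\lesssim(1+W)^{1/7}.
\]
The equation for $w$ and \eqref{str} now give $W\lesssim\|w(t_0)\|_{L^2}+(1+W)^{2/7}$. Hence $1+W\lesssim1+\|w(t_0)\|_{L^2}$.

Since $\rho$ is bounded, \eqref{str} also gives $\|e^{-it\omega(D)}\phi\|_{L^4(I)}\lesssim\|\phi\|_{L^2}$. By duality and H\"older's inequality, for $t\in I$,
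\[
\|w(t)\|_{L^2}-\|w(t_0)\|_{L^2}\lesssim\big\||u|^2\big\|_{L^{4/3}(I)}\le\|u\|_{L^2(I)}\|u\|_{L^4(I)}\lesssim(1+\|w(t_0)\|_{L^2})^{1/7}.
\]
Therefore $(1+\|w\|_{L^2})^{6/7}$ increases by at most a constant in unit time. This proves (i).\medskip

\underline{\emph{Case $s>0$.}} Put $\Lambda=0$ if $\beta=1$, and $\Lambda=\|u_0\|_{L^2}$ if $\beta=-1$. For $n\ne0$, the $n$th coefficient of $y=z-\mathbf B$ satisfies
\[
i\partial_t\hat y=(n^2+M_n)\hat y+M_n\hat{\mathbf B}+\hat{\mathbf R},\qquad M_n(t)=\begin{pmatrix}0&a(t)\\ \beta\mu(n)\overline{a(t)}&\rho(n)\end{pmatrix}.
\]
Conjugate $M_n$ by $\mathrm{diag}(\sqrt{\mu(n)},1)$. The result is Hermitian if $\beta=1$. If $\beta=-1$, its anti-Hermitian part has norm at most $|a(t)|\le\Lambda$. So the propagator of $n^2+M_n$ from $t'$ to $t\geq t'$ is $O(e^{\Lambda(t-t')})$, uniformly in $n$.

Let $K=1+\sup_{[0,T]}\|z\|_{L^2}$ and $S=\sup_{[0,T]}e^{-\Lambda t}\|z(t)\|_{H^s}$. We bound the frequencies $|n|\le N$ by the $L^2$ norm. For the others we use Duhamel's formula, \eqref{BR} and $\|P_{>N}f\|_{H^s}\lesssim N^{-1/2}[f]_{s+1}$. This gives
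\[
S\lesssim N^sK+\|z(0)\|_{H^s}+\big(N^{-1}K+TN^{-1/2}K^2\big)S.
\]
Taking $N=C\la T\ra^2K^4$ with $C$ large and using (i), we find $S\lesssim\la T\ra^{7/6+20s/3}$. This proves (iii) and the first bound in (ii).\medskip

\underline{\emph{Case $s\ge1$, $\beta=1$.}} By density we may assume that $z$ is smooth. For large $N$, let $\mathsf I(n)=\max\{1,|n|/N\}^{s-1}$ and $\theta(n)=n^2\mathsf I(n)^2$. Put
\[
Q=\sum_n\theta(n)|\hat u(n)|^2+\sum_{n\ne0}\la n\ra^2\mathsf I(n)^2|\hat w(n)|^2,\qquad\tau_{m,n}=\overline{\hat u(m+n)}\,\hat u(m)\hat w(n).
\]
From \eqref{sys},
\[
\dot Q=2\,\mathrm{Im}\sum_{m}\sum_{n\ne0}\psi_{m,n}\tau_{m,n},\qquad\psi_{m,n}=\theta(m+n)-\theta(m)-\omega(n)\mathsf I(n)^2.
\]
Set $\Theta_{m,n}=1$ if $|m|,|n|,|m+n|\le N$, and $\Theta_{m,n}=\psi_{m,n}/(2mn-\rho(n))$ otherwise. In both cases $(2mn-\rho(n))\Theta_{m,n}=\psi_{m,n}$. We have $\Theta_{0,n}=\mathsf I(n)^2$, and for $m\neq0$ the mean value theorem gives $|\Theta_{m,n}|\lesssim\mathsf I(\max\{|m|,|n|\})^2$.

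Let $E=Q+2\,\mathrm{Re}\sum\Theta_{m,n}\tau_{m,n}$. The linear part of $\dot\tau_{m,n}$ is $i(2mn-\rho(n))\tau_{m,n}$. So the cubic terms cancel and $\dot E$ is a quartic form in $z$. When $\Theta\equiv1$, this form equals
\[
2\,\mathrm{Re}\int\big(i\bar Fuw-i\bar uFw-i|u|^2\mu(D)|u|^2\big)=0.
\]
For $s=1$ this is the conservation of energy. Since $|\int w|u|^2|\lesssim\|w\|_{H^1}\|u\|^2_{L^2}$, it gives $\|z(t)\|_{H^1}\lesssim1$.

For $s>1$, the same identity shows that the terms whose four frequencies are all at most $N/2$ add up to zero. Each remaining term has two comparable largest frequencies, both above $N/6$. Hence
\[
|\dot E|\lesssim\|\mathsf I(D)P_{>N/6}z\|_{L^2}^2\|\hat z\|_{\ell^1}^2\lesssim N^{-2}Q,\qquad|E-Q|\lesssim\|\mathsf I(D)z\|_{L^2}^2\|\hat z\|_{\ell^1}\lesssim1+N^{-2}Q.
\]
As $Q(0)\lesssim1$, we obtain $Q(t)\lesssim1$ for $t\le N^2$. Thus $\|z(t)\|_{H^s}\lesssim N^{s-1}$ for these times, and we take $N\sim\la t\ra^{1/2}$. \fim

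\section{Unbounded orbits near plane waves}

Throughout this section $\beta=-1$ and $0<s<1$. We fix $\lambda>0$ and put $m=\sqrt{\lambda^2+1/16}$. A number $a$ is identified with the pair $(a,0)$. We write \eqref{sys} as
\[
\dot z=\mathcal Gz+\cQ(z,z),\qquad\mathcal Gz=(iu_{xx},-i\omega(D)w),
\]
where $\cQ$ is symmetric and bilinear over $\R$. The linearization at $a$ is
\[
\cA(a)=\mathcal G+2\cQ(a,\cdot).
\]
It annihilates constants and preserves the functions with frequencies $\pm n$.

Fix $p$ and $\varepsilon>0$ such that
\begin{equation}\label{param}
s<p(1-2\varepsilon),\qquad0<p<1.
\end{equation}
Set $\kappa=(1-\varepsilon)\lambda$ and $\delta=2\kappa-\lambda\in(0,\lambda)$. For a large integer $q$, chosen below, let $\mathbb A^\sigma$ be the space of pairs with frequencies in $q\Z$ and $\hat w(0)=0$, normed by
\[
|z|_\sigma=\sum_n\la n\ra^\sigma\big(|\hat u(n)|+|\hat w(n)|\big),\qquad\sigma\in\{0,s\}.
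\]
We have
\begin{equation}\label{tame}
|\cQ(z,z')|_\sigma\lesssim|z|_\sigma|z'|_0+|z|_0|z'|_\sigma.
\end{equation}
So \eqref{sys} is locally well-posed in $\mathbb A^s\subset H^s\times H^s$. By Theorem \ref{T1}(i), these solutions are those of Theorem \ref{FPthm}.

\subsection{Spectral analysis}

Let $|a|=m$, $n\ne0$ and $\nu=n^2$. Denote by $\Omega_n^\pm$ the square root of $\nu^2+\nu/2\pm2i\nu\lambda$ with positive real part. Then
\[
\Omega_n^\pm=\nu+\tfrac14\pm i\lambda+O(\nu^{-1}),\qquad\mathrm{Im}\,\Omega^\pm_n=\pm\kappa_n,\qquad0<\kappa_n<\lambda.
\]
The last inequality holds because $\kappa_n=\nu\lambda/\mathrm{Re}\,\Omega_n^\pm$ and $\mathrm{Re}\,\Omega_n^\pm>\nu$.

For $\Omega=\Omega_n^\pm$ we have $(\omega(n)^2-\Omega^2)(\Omega^2-\nu^2)=4\nu^2m^2$. Using this, one checks that for $c\in\C$ and $\Phi=ce^{i(nx-\Omega t)}$ the pair
\begin{equation}\label{modes}
u=\frac{a\Phi}{\Omega-\nu}-\frac{a\bar\Phi}{\bar\Omega+\nu},\qquad
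w=\frac12\Big(1+\frac\Omega{\omega(n)}\Big)\Phi+\frac12\Big(1-\frac{\bar\Omega}{\omega(n)}\Big)\bar\Phi
\end{equation}
solves $\dot z=\cA(a)z$. At $t=0$ it equals
\begin{equation}\label{evec}
ce^{inx}\Big(\frac a{1/4\pm i\lambda},1\Big)+O(|c|n^{-2}),
\end{equation}
where the error has frequencies $\pm n$. The two vectors in \eqref{evec} are independent. We can therefore fix $q$ so large that, for $n\in q\Z\setminus\{0\}$, we have $\kappa_n\ge\kappa$ and the modes \eqref{modes} span the functions with frequencies $\pm n$, with uniformly bounded coordinates.

Let $\cW(a)\subset\mathbb A^s$ be the space of \emph{finite} sums of decaying modes, that is, those with $\Omega=\Omega_n^-$, evaluated at $t=0$. Then
\begin{equation}\label{group}
|e^{t\cA(a)}z|_\sigma\lesssim e^{\lambda|t|}|z|_\sigma\quad(t\in\R),\qquad
|e^{t\cA(a)}\xi|_\sigma\lesssim e^{-\kappa t}|\xi|_\sigma\quad(t\ge0,\ \xi\in\cW(a)).
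\end{equation}

\begin{lemm}\label{wave}
If $\xi\in\cW(a)$ and $|\xi|_s$ is small enough, then \eqref{sys} has a solution with
\[
|z(t)-a-e^{t\cA(a)}\xi|_s\lesssim|\xi|_s^2e^{-2\kappa t},\qquad t\ge0.
\]
\end{lemm}
\pf Write $\xi(t)=e^{t\cA(a)}\xi$ and $z=a+\xi(t)+d$. It suffices to solve
\[
d(t)=-\int_t^\infty e^{(t-t')\cA(a)}\cQ\big(\xi(t')+d(t'),\xi(t')+d(t')\big)\,dt'.
\]
By \eqref{tame}, \eqref{group} and $2\kappa>\lambda$, the right side is a contraction on a ball of radius $C|\xi|_s^2$ for the norm $\sup_{t\ge0}e^{2\kappa t}|d(t)|_s$. \fim

\begin{defi}
We denote by $\cS$ the set of solutions $z\in C(\R;H^s\times H^s)$ such that, for some $a$ with $|a|=m$ and some $\xi\in\cW(a)$,
\[
|z(t)-a-e^{t\cA(a)}\xi|_s=O(e^{-2\kappa t})\qquad\text{as }t\to+\infty.
\]
\end{defi}

\subsection{Transversality}

System \eqref{ode} has the explicit solution $(A,h,h)$, where
\begin{equation}\label{hom}
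A(t)=\tfrac14-i\lambda\tanh\lambda t,\qquad h(t)=\lambda e^{-it/4}\,\mathrm{sech}\,\lambda t.
\end{equation}
Its limits at $\pm\infty$ are $a_\pm=\frac14\mp i\lambda$, both of modulus $m$. Moreover $|A-a_\pm|\lesssim|h|^2$ for $\pm t\ge0$. We study the linear equation
\begin{equation}\label{var}
\dot\ell=\cA(A(t))\ell.
\end{equation}

We shall use three classical facts.
\begin{itemize}
\item \emph{Levinson's theorem} \cite[Chapter 3, Theorem 8.1]{CL}. If a matrix $M$ has simple eigenvalues $\mu_j$ with eigenvectors $e_j$, and $V$ is integrable on a half-line, then $\dot x=(M+V(t))x$ has a basis of solutions $e^{\mu_jt}(e_j+o(1))$ at the infinite end of that half-line.
\item \emph{Palmer's lemma} \cite[Lemma 4.2]{P}. If a continuous matrix $M(t)$ has hyperbolic limits at $\pm\infty$, with stable spaces of equal dimension, then $\partial_t-M(t):C^1_b(\R)\to C_b(\R)$ is Fredholm of index zero.
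\item \emph{The analytic Fredholm theorem} \cite[Section XI.8]{GGK}. An analytic family of Fredholm operators on a connected open set which is invertible at one point is invertible off a discrete set.
\end{itemize}

\begin{lemm}\label{trans}
For all $\lambda>0$ outside a countable set, and all $n\ge1$, equation \eqref{var} has no nonzero solution with frequencies $\pm n$ which is bounded on $\R$.
\end{lemm}
\pf Fix $n$, and put $\nu=n^2$ and $\tau=\lambda\tanh\lambda t$. The equation splits into two identical systems, obtained by taking $u=(f_1+if)\chi$ and $v=g\chi$, where $\chi$ is $\cos nx$ or $\sin nx$ and $f_1,f,g$ are real:
\begin{equation}\label{four}
\dot f_1=\nu f-2\tau g,\qquad\dot f=-\nu f_1-\tfrac12g,\qquad\ddot g+(\nu^2+\nu)g=\tfrac\nu2f_1-2\nu\tau f.
\end{equation}
As a first order system in $(f_1,f,g,\dot g)$, it has limiting matrices with the four simple eigenvalues $\pm i\Omega_n^+$, $\pm i\Omega_n^-$. Two have real part $\kappa_n$ and two have real part $-\kappa_n$.

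In the variable $t'=\lambda t$, the system is given by an operator $\lambda\partial_{t'}-M_0-\lambda\tanh(t')M_1$, where $M_0,M_1$ do not depend on $\lambda$. This operator is affine in $\lambda$. It is Fredholm of index zero for $\lambda>0$, hence in a connected complex neighborhood of $(0,\infty)$. So it suffices to prove that its kernel is trivial for large $\lambda$.

A bounded solution decays exponentially at both ends. Eliminating $f_1$, we find
\begin{align}
\ddot f+\nu^2f+\tfrac12\dot g-2\nu\tau g&=0,\label{e1}\\
\ddot g+(\nu+\tfrac12)^2g+\tfrac12\dot f+2\nu\tau f&=0.\label{e2}
\end{align}
If the solution is nonzero, normalize it by $\int(f^2+g^2)=1$. Multiply \eqref{e1} by $f$ and \eqref{e2} by $g$, add and integrate. The terms containing $\tau$ cancel, and
\[
\int(\dot f^2+\dot g^2)\le(\nu+\tfrac12)^2.
\]
Thus $f$ and $g$ are bounded in $H^1(\R)\subset L^\infty$ independently of $\lambda$. In particular $\int_{|t|\ge t_1}(f^2+g^2)\ge\frac12$ for some $t_1=t_1(\nu)>0$.

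Now multiply \eqref{e1} by $-g\tanh t$ and \eqref{e2} by $f\tanh t$, add and integrate by parts. We obtain
\[
\nu\lambda\tanh(\lambda t_1)\tanh t_1\le2\nu\int\tau\tanh t\,(f^2+g^2)\le C(\nu),
\]
which is impossible for large $\lambda$. The exceptional set is the union over $n$ of the resulting discrete sets. \fim

From now on $\lambda$ lies outside this countable set.

\begin{lemm}\label{low}
Let $\xi\in\cW(a_-)$. For each $\theta\ge0$, the equation $\dot\ell=\cA(A(t-\theta))\ell$ has a solution $\ell_\theta\in\mathbb A^s$, with frequencies in a finite set which is independent of $\theta$ and does not contain $0$, such that
\[
|\ell_\theta(t)|_s\le Ce^{-\kappa t}\quad(t\ge0),\qquad\lim_{\theta\to\infty}\ell_\theta(t)=e^{t\cA(a_-)}\xi\quad\text{for each }t.
\]
The constant $C$ does not depend on $\theta$.
\end{lemm}
\pf By linearity we may work with one pair of frequencies $\pm n$. Let $\cW_n$ be the corresponding part of $\cW(a_-)$. We apply Levinson's theorem to \eqref{four} at both ends.

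The solutions of \eqref{var} which are bounded at $+\infty$ form a space $V$ with $\dim V=\dim\cW_n$, and they are $O(e^{-\kappa_nt})$ there. At the other end, every solution has the form
\[
\ell(t)=e^{t\cA(a_-)}\ell^\flat+o(e^{-\kappa_nt}),\qquad t\to-\infty,
\]
with a unique $\ell^\flat\in\cW_n$. If $\ell^\flat=0$, then $\ell$ is bounded at $-\infty$. By Lemma \ref{trans}, the map $\ell\mapsto\ell^\flat$ is therefore an isomorphism from $V$ onto $\cW_n$.

Since $V$ has finite dimension, $|\ell(t)|_s\lesssim e^{-\kappa_nt}|\ell^\flat|_s$ on $\R$ for $\ell\in V$, and the remainder above is uniform for $|\ell^\flat|_s\le1$. Choose $\ell\in V$ with $\ell^\flat=e^{\theta\cA(a_-)}\xi=O(e^{-\kappa_n\theta})$, and set $\ell_\theta=\ell(\cdot-\theta)$. \fim

\subsection{Inserting a high frequency excursion}

\begin{prop}\label{insert}
Let $z\in\cS$. For large $N\in q\Z$, put $t_N=p\lambda^{-1}\log N$. There are solutions $z_N=(u_N,w_N)\in\cS$ such that, as $N\to\infty$,
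\[
z_N(0)\to z(0)\ \text{ in }H^s\times H^s,\qquad|\hat u_N(t_N,N)|\to\lambda,\qquad|\hat v_N(t_N,N)|\to\lambda/2.
\]
\end{prop}
\pf Multiplying $u$ by a constant phase, we may assume that the asymptotic data of $z$ are $a_-$ and $\xi\in\cW(a_-)$. Constants below may depend on $z$, but not on $N$. We write $A$ and $h$ for the functions \eqref{hom} evaluated at $t-t_N$, and $\ell=\ell_{t_N}$ for the solution given by Lemma \ref{low}. We work on $t\ge0$.\medskip

\emph{Step 1: an approximate solution.} Put
\[
\varphi=e^{i(Nx-N^2t)},\qquad b=(h\varphi,h\varphi),\qquad z^0=A+b+\ell.
\]
Let $\mathcal R(y)=\dot y-\mathcal Gy-\cQ(y,y)$. Since $(A,h,h)$ solves \eqref{ode},
\begin{align*}
\mathcal R(z^0)={}&i\big(A\bar h\bar\varphi+h^2\varphi^2,\ -\mu(N)A\bar h\bar\varphi\big)-2\cQ(b,\ell)\\
&-i\big(0,\ (\tfrac12-\rho(N))h\varphi+(\mu(N)-1)\bar Ah\varphi\big)-\cQ(\ell,\ell).
\end{align*}
The first term of the second line is $O(N^{-2}|h|)$. The first line is a sum of a bounded number of terms $f_j(t)e^{i(k_jx-\tau_jt)}$, with $f_j\in\C^2$. These are of two kinds.
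\begin{itemize}
\item $(k_j,\tau_j)$ is $(-N,-N^2)$ or $(2N,2N^2)$. Then $k_j^2-\tau_j=2N^2$ and $|f_j|+|\dot f_j|\lesssim|h|$.
\item $(k_j,\tau_j)=(\pm N+n,\pm N^2)$, with $n\ne0$ bounded. Then $|k_j^2-\tau_j|\gtrsim N$ and $|f_j|+|\dot f_j|\lesssim|h|e^{-\kappa t}$.
\end{itemize}
We remove them by setting
\[
z^1=z^0+c,\qquad c=i\sum_j\frac{f_j(t)}{k_j^2-\tau_j}\,e^{i(k_jx-\tau_jt)}.
\]
Indeed, $\mathcal R(z^1)=\mathcal R(z^0)+\dot c-\mathcal Gc-\cQ(2z^0+c,c)$. Here $|z^0|_0\lesssim1$, the symbol $\rho$ is bounded, and all frequencies are $O(N)$. Consequently
\begin{equation}\label{res}
|c|_\sigma\lesssim N^\sigma\eta,\qquad|\mathcal R(z^1)|_\sigma\lesssim e^{-2\kappa t}+N^\sigma\eta,\qquad\eta:=|h|\big(N^{-2}+N^{-1}e^{-\kappa t}\big).
\end{equation}
Let $T_N=t_N+4\lambda^{-1}\log N$. Since $|h|\lesssim e^{-\lambda|t-t_N|}$ and $e^{\lambda t_N}=N^p$,
\begin{equation}\label{eta}
\int_0^{T_N}e^{\lambda t}\eta\,dt\lesssim\big(N^{p-2}+N^{\varepsilon p-1}\big)\log N\lesssim N^{\varepsilon-1}.
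\end{equation}

\emph{Step 2: definition of $z_N$.} At time $T_N$ we have $|h|\sim N^{-4}$, $|A-a_+|\lesssim N^{-8}$ and $|c|_\sigma\lesssim N^{\sigma-6}$. For $a=a_+$ and the minus sign, the vector in \eqref{evec} is $(1,1)$. So $b(T_N)$ differs from an element of $\cW(a_+)$ by $O(N^{\sigma-6})$ in $\mathbb A^\sigma$. Next,
\[
\ell(T_N)+2\int_{T_N}^\infty e^{(T_N-t)\cA(a_+)}\cQ(A-a_+,\ell)\,dt
\]
belongs to $\cW(a_+)$, because it has finitely many frequencies and its evolution under $e^{t\cA(a_+)}$ tends to zero. The integral is $O(N^{-8})$. Hence there is $\xi'\in\cW(a_+)$ with
\[
|z^1(T_N)-a_+-\xi'|_\sigma\lesssim N^{\sigma-6},\qquad|\xi'|_s\lesssim N^{s-4}+e^{-\kappa T_N}.
\]
Let $z_N$ be the solution which Lemma \ref{wave} associates with $\xi'$, with the origin of time moved to $T_N$. It extends to all times by Theorem \ref{FPthm}, and $z_N\in\cS$. The error $d=z_N-z^1$ satisfies
\begin{equation}\label{final}
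e^{\lambda T_N}|d(T_N)|_\sigma\lesssim N^{\sigma+p-2}+e^{-\delta T_N}.
\end{equation}

\emph{Step 3: backward estimates.} Let $a_*(t)=a_-$ for $t<t_N$ and $a_*(t)=a_+$ for $t\ge t_N$. Then $|z^1-a_*|_\sigma\lesssim N^\sigma|h|+e^{-\kappa t}$, and
\[
\dot d=\cA(a_*)d+\cQ\big(2(z^1-a_*)+d,d\big)-\mathcal R(z^1).
\]
By \eqref{group}, the propagator of $\cA(a_*(t))$ is $O(e^{\lambda|t-t'|})$. Put
\[
D_\sigma=e^{\lambda t}|d|_\sigma,\qquad g=|h|+e^{-\kappa t}+|d|_0.
\]
We integrate backward from $T_N$ and use \eqref{tame} and \eqref{res}--\eqref{final}. This gives
\begin{align}
D_0(t)&\lesssim e^{-\delta t}+N^{\varepsilon-1}+\int_t^{T_N}gD_0\,dt',\label{D0}\\
D_s(t)&\lesssim e^{-\delta t}+N^{s+\varepsilon-1}+\int_t^{T_N}\big(gD_s+N^s|h|D_0\big)\,dt'.\label{Ds}
\end{align}
As long as $\int_t^{T_N}|d|_0\le1$, the integral of $g$ is bounded, and Gronwall's inequality in \eqref{D0} yields
\[
D_0(t)\le C\big(e^{-\delta t}+N^{\varepsilon-1}\big).
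\]
In particular $|d|_0\le2Ce^{-\lambda t}$. By continuity, these bounds hold on $[T_0,T_N]$ for some $T_0$ independent of $N$. Since $0<\delta<\lambda$,
\[
N^s\int_{T_0}^{T_N}|h|D_0\,dt\lesssim N^s\big(e^{-\delta t_N}+N^{\varepsilon-1}\big)=N^{s-p(1-2\varepsilon)}+N^{s+\varepsilon-1}.
\]
This tends to zero by \eqref{param}. Gronwall's inequality in \eqref{Ds} now shows that $z_N$ stays in $\mathbb A^s$ and that
\begin{equation}\label{dbound}
|d(t)|_s\le Ce^{-2\kappa t}+o(1)e^{-\lambda t},\qquad T_0\le t\le T_N,
\end{equation}
where $o(1)\to0$ as $N\to\infty$, uniformly in $t$. At $t=t_N$ we have $|d|_0+|c|_0\to0$ and $h=\lambda$. This proves the statements about the $N$th coefficients.\medskip

\emph{Step 4: convergence of the data.} Enlarge $T_0$ so that $z(t)\in\mathbb A^s$ and its defining estimate holds for $t\ge T_0$. Fix $t_*>T_0$. On $[T_0,t_*]$ we have $N^s|h|\lesssim N^{s-p}e^{\lambda t_*}\to0$. By Lemma \ref{low}, it follows that $z^1(t_*)\to a_-+e^{t_*\cA(a_-)}\xi$ in $\mathbb A^s$. Together with \eqref{dbound}, this gives
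\[
\limsup_{N\to\infty}|z_N(t_*)-z(t_*)|_s\le Ce^{-2\kappa t_*}.
\]
Also, for $N$ large depending on $t_*$,
\[
|z_N-a_-|_s+|z-a_-|_s\le Ce^{-\kappa t}\qquad\text{on }[T_0,t_*].
\]
In both bounds $C$ is independent of $t_*$. The difference $d'=z_N-z$ solves
\[
\dot d'=\cA(a_-)d'+\cQ(z_N+z-2a_-,d').
\]
By \eqref{group} and Gronwall's inequality, $|d'(T_0)|_s\le Ce^{\lambda t_*}|d'(t_*)|_s$. Therefore
\[
\limsup_{N\to\infty}|z_N(T_0)-z(T_0)|_s\le Ce^{-\delta t_*}.
\]
Since $t_*$ is arbitrary, $z_N(T_0)\to z(T_0)$ in $H^s\times H^s$. The continuity of the flow then gives $z_N(0)\to z(0)$. \fim

\subsection{Exponential growth}

\noindent\textbf{Proof of Theorem \ref{T3}(i).} After an arbitrarily small change of $a$, we may assume that $\lambda$ lies outside the countable set of Lemma \ref{trans} and still exceeds $\gamma$. Choose $p\in(s,1)$ with $\gamma<\lambda s/p$, and then $\varepsilon$ satisfying \eqref{param}.

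Let $\mathcal F$ be the closure of $\{z(0):z\in\cS\}$ in $H^s\times H^s$. It is a complete metric space and it contains $a$. Let $O_j$ be the set of data in $\mathcal F$ for which there are times $t,t'>j$ with
\[
\min\{\|u(t)\|_{H^s},\|v(t)\|_{H^s}\}>je^{\gamma t},\qquad\|z(t')\|_{H^s}<m+1.
\]
By Theorem \ref{FPthm}, $O_j$ is open in $\mathcal F$. It is also dense. Indeed, every element of $\cS$ satisfies the second condition, and the solutions of Proposition \ref{insert} satisfy the first at $t=t_N$ for large $N$, because $N^s=e^{\lambda st_N/p}$.

By Baire's theorem, $\bigcap_jO_j$ is dense in $\mathcal F$. So it meets every neighborhood of $a$, and its elements have the required properties. \fim

\end{document}
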